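\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\jJ}{\mathcal J}
\newcommand{\oO}{\mathcal O}
\newcommand{\sS}{\mathcal S}
\newcommand{\tT}{\mathcal T}
\newcommand{\uU}{\mathcal U}
\newcommand{\vV}{\mathcal V}
\newcommand{\p}{\partial}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hu}{\widehat{u}}
\newcommand{\Jfix}{J_{\mathrm{fix}}}
\newcommand{\tp}{{\mathsf T}}
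\newcommand{\defin}{\textbf}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pr}{pr}

\title[Super-rigidity via the pole of a Green's function]
{Transversality and super-rigidity via the pole of a Green's function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wendl's stratification theorem for multiply covered
pseudoholomorphic curves, and of its consequences: generic super-rigidity,
and generic regularity of unbranched covers and of certain branched covers.
The hardest step of the known proof shows that Petri's condition is generic,
by a rank estimate on jet spaces. We replace it by a computation with the
pole of the Green's function of a Cauchy-Riemann operator.
\end{abstract}

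\maketitle
\tableofcontents

\section{Introduction}

\subsubsection*{Motivation}
For a generic almost complex structure $J$, all simple $J$-holomorphic curves
are regular. The usual proof does not apply to a multiple cover
$u=v\circ\varphi$, because a perturbation of $J$ acts in the same way on all
sheets of the cover. Sometimes regularity is in fact impossible.

\begin{example}
Let $v$ be an immersed curve of index $0$ in a manifold of dimension
$2n\ge4$, and let $\varphi$ have $Z>0$ branch points, counted with
multiplicity. The normal Cauchy-Riemann operator of $v\circ\varphi$ has index
$-(n-1)Z$, so it cannot be surjective. It may still be injective. When this
happens for all covers, $v$ is called \emph{super-rigid}. Bryan and
Pandharipande \cite{BP} conjectured that this is the generic behavior in
Calabi-Yau $3$-folds, where it allows Gromov-Witten invariants to be written
as sums of contributions from embedded curves.
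\end{example}

\subsubsection*{Results}
Wendl \cite{We23} proved the conjecture, along with two regularity theorems
for multiple covers. These are Theorems~\ref{thm:A}--\ref{thm:C} below. They
follow from the main result of his paper, Theorem~\ref{thm:D}, which divides
the space of multiple covers into smooth walls of known codimension. We prove
all four theorems in their original generality, without using any result of
\cite{We23}.

\subsubsection*{The difficulty}
Let $D$ be the normal operator on a Galois cover. The walls are cut out
transversely in the universal moduli space wherever $D$ satisfies
\emph{Petri's condition}: for no nonzero tensor
$\sum\eta_a\otimes\xi_a\in\ker D\otimes\ker D^*$ does the function
$$B(z,w)=\sum\eta_a(z)\otimes\xi_a(w)$$
vanish along the diagonal in the region where $J$ may be perturbed. The
problem is to show that generically this holds for all curves at once. In
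\cite[\S5]{We23} one passes to $k$-jets of local solutions. These form spaces
whose dimension grows linearly in $k$, so one has to show that the failure of
Petri's condition imposes a number of equations that grows faster. This takes
a filtered jet formalism, a rescaling argument and a quadratic lower bound for
the ranks of certain matrices.

We keep the global kernels, which have finite dimension. It is then enough to
show that the derivative of $B|_{\text{diagonal}}$ with respect to $D$ has
infinite rank. If the rank were finite, this derivative would be a smooth
function even in the direction of a delta function. But in that direction it
can be read off from the pole $1/2\pi z$ of the Green's function. If $B$
vanishes to order $\nu$ along the diagonal and the perturbation is
antilinear, one finds a term $\bar z^{\nu}/z$, which is not smooth. This is
Proposition~\ref{prop:rank}, and it is the center of the paper.

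The rest of the proof also becomes shorter. We work on closed Riemann
surfaces throughout, with no weighted Sobolev spaces or orbifolds. We apply
Sard's theorem directly in the space of smooth $J$, with no Floer
$C_\varepsilon$-spaces or exhaustions by compact sets. In dimension four we
need no intersection theory.

\subsubsection*{Earlier work}
The plan of stratifying by representations, reducing to Petri's condition and
counting dimensions is Wendl's. It builds on work of Taubes \cite{Ta}; see
also Eftekhary \cite{Ef}. Wendl also observed that the useful perturbations
are the antilinear ones. Doan and Walpuski \cite{DW} gave a more concise
version of his proof using local systems on orbifolds. They retain the jet
argument, as do Morozov and Shelukhin \cite{MoSh} in their recent application
to Laplace-type operators.

The idea of deducing infinite rank from a non-smooth integral kernel is due to
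Greilhuber and Kepplinger \cite{GK}. They used it to show that the strong
Arnold hypothesis for the Laplacian fails only in infinite codimension, and
they too worked directly with a Fr\'echet space of parameters. Our
contribution is to carry out this idea for real Cauchy-Riemann operators with
symmetry, and to base the stratification theorem on it. We do not recover the
local form of Petri's condition proved in \cite{We23}, which is stronger than
ours and is not needed here.

\subsection{The theorems}

Let $(M,\omega)$ be a symplectic manifold of dimension $2n\ge4$, let $\Jfix$
be a compatible almost complex structure, and let $\uU\subset M$ be open with
compact closure. Write $\jJ$ for the space of smooth compatible almost complex
structures equal to $\Jfix$ outside $\uU$, with the $C^\infty$-topology. A
statement holds for \defin{generic} $J$ if it holds on a countable
intersection of dense open subsets of $\jJ$.

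All curves are closed, connected and nonconstant, and all dimensions are real
unless stated otherwise. A curve $u\colon(\Sigma,j)\to(M,J)$ has index
$\ind(u)=(n-3)\chi(\Sigma)+2c_1(u)$ and a normal Cauchy-Riemann operator
$D^N_u$, recalled in \S\ref{sec:defs}. A simple curve $v$ of index $0$ is
\defin{super-rigid} if it is immersed and $D^N_{v\circ\varphi}$ is injective
for every holomorphic branched cover $\varphi$ of its domain.

\begin{theorem}[super-rigidity]\label{thm:A}
For generic $J\in\jJ$, a simple curve of index $0$ that meets $\uU$ is
super-rigid, provided that $n\ge3$, or that $n=2$ and the genus is at most~$1$.
\end{theorem}

\begin{theorem}[unbranched covers]\label{thm:B}
For generic $J\in\jJ$, all unbranched covers of simple curves that meet $\uU$
are Fredholm regular.
\end{theorem}

\begin{theorem}[branched covers]\label{thm:C}
For generic $J\in\jJ$ the following holds. Let $v$ be a simple curve that
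meets $\uU$, and let $\varphi$ be a branched cover of its domain with $r$
critical values, where $\ind(v)\ge(n-1)r$. Then there are arbitrarily
$C^\infty$-small deformations of $v$, $\varphi$ and the complex structures on
their domains, to a $J$-holomorphic curve and a holomorphic cover whose
composition is Fredholm regular.
\end{theorem}

In \S\ref{sec:idea} we state Theorem~\ref{thm:D} and deduce these three
results. Section~\ref{sec:galois} contains the linear theory on a Galois
cover, \S\ref{sec:petri} proves that Petri's condition is generic, and
\S\ref{sec:proof} proves Theorem~\ref{thm:D}. The appendix supplies the
routine local description of the moduli spaces and the form of Sard's theorem
that we use.

\section{The main idea}\label{sec:idea}

\subsection{Definitions and standard facts}\label{sec:defs}

The linearized operator of a curve $u$ is
\begin{equation}\label{eq:Du}
D_u\eta=\nabla\eta+J\circ\nabla\eta\circ j+(\nabla_\eta J)\circ du\circ j,
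\end{equation}
where $\nabla$ is a symmetric connection on $M$. Besides linear elliptic
theory, we use the following facts.
\begin{enumerate}
\item Every curve is a branched cover of a simple curve $v$. The
\defin{injective points} of $v$, where $dv(z)\ne0$ and
$v^{-1}(v(z))=\{z\}$, form a dense open set \cite[\S2.5]{MS}.
\item A nontrivial solution of a real-linear Cauchy-Riemann type equation on a
connected surface has isolated zeros of finite order. The same holds for the
adjoint equation. On a line bundle, the zeros of a solution of the first
equation count positively. This is the similarity principle
\cite[\S2.3]{MS}.
\item The derivative $du$ is holomorphic for the holomorphic structure on
$u^*TM$ defined by the complex-linear part of $D_u$. Its image lies in a line
subbundle $T_u$ preserved by $D_u$. The \defin{normal operator} $D^N_u$ is the
induced Cauchy-Riemann type operator on $N_u=u^*TM/T_u$, and
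$D^N_{v\circ\varphi}=\varphi^*D^N_v$. If the zeros of $du$ have orders
$\ell_1,\dots,\ell_m$, then
\begin{equation}\label{eq:indN}
\ind D^N_u=\ind(u)-2\textstyle\sum_i\ell_i .
\end{equation}
See \cite{IS} and \cite[\S3.3]{We10}.
\item A curve $u$ is Fredholm regular if and only if $D^N_u$ is surjective
\cite[Corollary~3.13]{We10}.
\end{enumerate}

\subsection{The stratification theorem}

Let $u=v\circ\varphi$, where $v\colon\Sigma\to M$ is simple and meets $\uU$,
and $\varphi\colon\Sigma'\to\Sigma$ has degree $d\ge1$ and $r$ critical
values. The \defin{type} of $u$ consists of the genus and homology class of
$v$, the orders $\ell_1,\dots,\ell_m\ge1$ of all zeros of $dv$, the degree
$d$, and the branching orders of $\varphi$ over each critical value. There are
countably many types. The isomorphism classes of pairs $(v,\varphi)$ of a
given type form the \defin{isosymmetric stratum} $\sS(J)$. Its expected
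dimension is
\begin{equation}\label{eq:s}
s=2r+\ind(v)-2\textstyle\sum_i(n\ell_i-1).
\end{equation}

Let $\pi\colon\hS\to\Sigma$ be the \defin{Galois closure} of $\varphi$. This
is the branched cover defined by the kernel of the monodromy of $\varphi$. It
has the same critical values as $\varphi$ and a finite deck group $G$, with
$\Sigma=\hS/G$ and $\Sigma'=\hS/H$ for a subgroup $H$. Put $\hu=v\circ\pi$.
Using a Hermitian metric on $N_v$ and a $G$-invariant conformal metric on
$\hS$, we obtain two real representations of $G$,
$$K=\ker D^N_{\hu},\qquad C=\ker(D^N_{\hu})^*\cong\coker D^N_{\hu}.$$
Let $W_i$ run through the irreducible real representations of $G$. Write
$k_i$ and $c_i$ for the multiplicities of $W_i$ in $K$ and $C$, and set
$\KK_i=\End_G(W_i)$ and $t_i=\dim\KK_i$.

\begin{defn}\label{def:codim}
The \defin{codimension} of $u$ is
$\codim(u)=\dim\Hom_G(K,C)=\sum_it_ik_ic_i$.
\end{defn}

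The last equality is Schur's lemma. Remark~\ref{rem:compare} shows that this
number is the codimension defined in \cite{We23}.

\begin{theorem}[stratification]\label{thm:D}
For generic $J\in\jJ$, every isosymmetric stratum $\sS(J)$ is a smooth
manifold of dimension $s$. It is the disjoint union of countably many
connected smooth submanifolds, called \defin{walls}, such that:
\begin{enumerate}
\item over each wall, $\ker D^N_u$ and $\coker D^N_u$ form smooth vector
bundles;\footnote{As always on a space of unparametrized curves, these bundles
are defined using local families of parametrizations, which are unique up to
automorphisms of the curves.}
\item the wall through $u$ has codimension $\codim(u)$ in $\sS(J)$.
\end{enumerate}
\end{theorem}

The applications need two more facts, proved in \S\ref{sec:galois}.

\begin{lemma}[descent]\label{lem:descent}
For any subgroup $H\subset G$, let $u_H\colon\hS/H\to M$ be the corresponding
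cover of $v$. Pulling back gives isomorphisms $\ker D^N_{u_H}\cong K^H$ and
$\ker(D^N_{u_H})^*\cong C^H$.
\end{lemma}

\begin{lemma}[index formula]\label{lem:index}
For each critical value $w$ of $\pi$, let $G_w\ne\{1\}$ be the stabilizer of a
point above $w$. Then
$$t_i(k_i-c_i)=\dim W_i\cdot\ind D^N_v-(n-1)\sum_w
\bigl(\dim W_i-\dim W_i^{G_w}\bigr).$$
\end{lemma}

\subsection{The main theorems, assuming stratification}

Take $J$ as in Theorem~\ref{thm:D}. Every curve lies on a wall, so
\begin{equation}\label{eq:count}
0\le t_ik_ic_i\le\codim(u)\le s\qquad\text{for all }i.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\ind(v)=0$. Then $v$ is immersed, since otherwise its own stratum would
have $s<0$. Thus $\ind D^N_v=0$, and $s=2r$ for each cover of $v$.

Suppose the normal operator of some cover has a kernel. Then so does that of
its Galois closure. Choose a Galois cover $\pi$ of least degree with $K\ne0$,
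put $u=v\circ\pi$, and choose $i$ with $k_i\ge1$. The group $G$ acts
faithfully on $W_i$. Otherwise we could divide $\hS$ by the kernel of this
action and, by Lemma~\ref{lem:descent}, obtain a smaller Galois cover with a
kernel. So each $W_i^{G_w}$ is a proper $\KK_i$-subspace of $W_i$, and has
codimension at least $t_i$. Lemma~\ref{lem:index} gives
$c_i\ge k_i+(n-1)r$, and \eqref{eq:count} then gives
\begin{equation}\label{eq:contra}
1+(n-1)r\le2r.
\end{equation}
This is impossible if $n\ge3$.

Let $n=2$, and let $g\le1$ be the genus of $v$. By Riemann-Roch, the line
bundle $N_v$ has degree $g-1$. If $g=0$, then $\pi^*N_v$ has negative degree,
so $K=0$ by the similarity principle. If $g=1$, then $\pi^*N_v$ has degree
zero, so nonzero elements of $K$ vanish nowhere. Suppose $\gamma\in G$ fixes a
point of $\hS$. For each $\eta\in K$, the section $\gamma\eta-\eta\in K$
vanishes at that point, and hence everywhere. By faithfulness, $\gamma=1$.
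Thus $r=0$, which contradicts \eqref{eq:contra}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Here $r=0$. Since $n\ell_i-1\ge\ell_i$, formulas \eqref{eq:indN} and
\eqref{eq:s} give $\ind D^N_v\ge s\ge0$. If some $c_i\ge1$, then
Lemma~\ref{lem:index} gives $t_ik_i\ge1+s$, contrary to \eqref{eq:count}. So
$C=0$, and $D^N_u$ is surjective by Lemma~\ref{lem:descent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Lemmas~\ref{lem:sard} and~\ref{lem:chart}, we may also assume that the
simple curves near $v$ form a manifold of dimension $\ind(v)$, in which the
non-immersed ones are the image of a manifold of dimension $\ind(v)-2(n-1)$.
So we can perturb $v$ to an immersion. In the charts of Lemma~\ref{lem:chart}
the complex structure does not change near the critical values of $\varphi$,
so $\varphi$ is still holomorphic for the pulled back structure.

Now $\ind D^N_v\ge(n-1)r$, and Lemma~\ref{lem:index} gives $k_i\ge c_i$ for
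all $i$, throughout the stratum of $v\circ\varphi$. The walls of positive
codimension form a null set, so there are curves $u$ arbitrarily close to
$v\circ\varphi$ with $\codim(u)=0$. For these $c_i^2\le k_ic_i=0$, so $C=0$
and $D^N_u$ is surjective.
\end{proof}

\section{Cauchy-Riemann operators on the Galois closure}\label{sec:galois}

\subsection{Removing singularities}

Suppose $\eta$ solves a first-order linear elliptic equation away from
$0\in\CC$, with coefficients that are smooth across $0$, and suppose
$\eta=O(|z|^{-\alpha})$ with $\alpha<1$. Cutting $\eta$ off at radius
$\epsilon$ creates an error of $L^1$-norm $O(\epsilon^{1-\alpha})$. So $\eta$
is a weak solution across $0$, and extends smoothly.

\begin{proof}[Proof of Lemma~\ref{lem:descent}]
The $L^2$-product of $1$-forms is conformally invariant. Hence both the normal
equation and its adjoint are preserved by holomorphic pullback. Conversely,
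$H$-invariant solutions on $\hS$ descend to solutions away from the critical
values of $\hS\to\hS/H$. At a point with ramification order $q$, a descended
section is bounded and a descended $(0,1)$-form is $O(|z|^{-1+1/q})$. Both
singularities are removable.
\end{proof}

\begin{remark}\label{rem:compare}
In \cite[\S2.2]{We23}, $k_i$ and $c_i$ are defined as the $\KK_i$-dimensions
of the kernel and cokernel of a twisted operator. That operator is
$D^N_{\hu}\otimes1$, acting on $G$-invariant sections of
$N_{\hu}\otimes_\RR W_i$ over $\hS$ punctured at the branch points. Its
Sobolev spaces are defined on cylindrical ends, with weights that permit
growth like $|z|^{-\alpha}$ at a puncture, where $0<\alpha<1$. By elliptic
estimates on the cylinder, elements of its kernel are $O(|z|^{-\alpha})$. The
annihilator of its image consists of solutions of the adjoint equation that
are $O(|z|^{\alpha})$ in the cylindrical metric, and so $O(|z|^{\alpha-1})$ in
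a smooth metric. Both kinds of solution extend over the punctures. Conversely,
smooth solutions lie in the respective weighted spaces. The kernel and
cokernel are therefore isomorphic to $(K\otimes W_i)^G$ and
$(C\otimes W_i)^G$. These have real dimensions $t_ik_i$ and $t_ic_i$ in our
notation, so the two definitions agree.
\end{remark}

\subsection{The index}

Lemma~\ref{lem:index} is a form of the Chevalley-Weil formula \cite{CW}; for
other proofs see \cite[\S4]{We23} and \cite{DW}.

\begin{proof}[Proof of Lemma~\ref{lem:index}]
Write $W=W_i$. The left-hand side is the index of $D^N_{\hu}\otimes1$ on
$G$-invariant sections of $N_{\hu}\otimes_\RR W$ over $\hS$. By homotopy
invariance we may replace $D^N_v$ by its complex-linear part, which makes
$N_v$ a holomorphic bundle. Taking $G$-invariants in Dolbeault cohomology, we
find that the index is $2\chi(N_v\otimes\vV)$, where
$\vV=(\pi_*\oO_{\hS}\otimes_\RR W)^G$ is a holomorphic bundle of rank
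$\dim W$ on $\Sigma$. By Riemann-Roch this equals
$$\dim W\cdot\ind D^N_v+2(n-1)\deg\vV.$$

An invariant inner product on $W$ defines a holomorphic bilinear form on
$\vV$, nondegenerate away from the critical values. Its determinant is a
section of $(\det\vV)^{-2}$, so it has $-2\deg\vV$ zeros. Near a point above
$w$, choose a coordinate $z$ in which $G_w$ acts by $q$th roots of unity, so
that $z^q$ is a coordinate at $w$. Decompose
$W\otimes\CC=\bigoplus_{0\le a<q}V_a$ into eigenspaces, labeled so that
$z^aV_a$ is invariant. Bases of the spaces $z^aV_a$ together give a frame of
$\vV$ near $w$. The form pairs $V_0$ perfectly with itself, and $V_a$ with
$V_{q-a}$ for $a>0$. In this frame its determinant is thus a nonzero multiple
of $(z^q)^{\dim W-\dim_\CC V_0}$. Since $\dim_\CC V_0=\dim W^{G_w}$, the
formula follows.
\end{proof}

\subsection{A local equation for the walls}\label{sec:local}

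Fix a type, and let $\sS=\bigcup_{J\in\jJ}\{J\}\times\sS(J)$ be the
\defin{universal stratum}. It is second countable, being the quotient of a
separable metrizable space by reparametrizations. Write $\sS^k\subset\sS$ for
the subset on which $\dim K=k$.

By Lemma~\ref{lem:chart}, each $\tau_0\in\sS$ has a neighborhood $P$ that is a
chart of index $s$ in the sense of Appendix~\ref{app}. Over $P$ the maps
$\varphi$ and $\pi$ are fixed, while the complex structures, the simple curve
$v_\tau$ and its normal bundle vary smoothly with $\tau$. Let $E=N_{\hu}$ and
$F=\Lambda^{0,1}T^*\hS\otimes_\CC E$ be the bundles at $\tau_0$. Identify the
bundles at $\tau$ with these $G$-equivariantly, by parallel transport and
projection. The identifications depend on $J$ only through its values along
$v_\tau$. The operators $D^N_{\hu}$ then become a smooth family of
$G$-equivariant elliptic operators
$$D_\tau\colon\Gamma(E)\to\Gamma(F).$$
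We form adjoints using the metrics at $\tau_0$, and write $D$, $K$, $C$ for
the objects at $\tau_0$.

Let $Q$ be the \defin{Green's operator} of $D$, which vanishes on $C$ and
inverts $D\colon K^\perp\to C^\perp$. Its adjoint $Q^*$ is the Green's
operator of $D^*$. Both act continuously on smooth sections, and therefore, by
duality, on distributions. We have $DQ=1-\pr_C$ and $D^*Q^*=1-\pr_K$.

\begin{lemma}\label{lem:LS}
After shrinking $P$, there are smooth families of $G$-equivariant linear maps
$$e_\tau\colon K\to\Gamma(E),\qquad e'_\tau\colon C\to\Gamma(F),\qquad
\Psi(\tau)\colon K\to C$$
with the following properties.
\begin{enumerate}
\item $e_{\tau_0}$ and $e'_{\tau_0}$ are the inclusions.
\item $\dim\ker D_\tau=\dim K$ if and only if $\Psi(\tau)=0$. In that case
$e_\tau$ and $e'_\tau$ are isomorphisms onto $\ker D_\tau$ and
$\ker D_\tau^*$.
\item Along a path through $\tau_0$ whose derivative $\dot D$ is a bundle map,
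$$\dot\Psi\eta=\pr_C(\dot D\eta),\qquad \dot e\eta=-Q\dot D\eta,\qquad
\dot e'\xi=-Q^*\dot D^*\xi.$$
\end{enumerate}
\end{lemma}

\begin{proof}
On Sobolev completions, the map $(\eta',\xi)\mapsto D_\tau\eta'-\xi$ from
$K^\perp\oplus C$ to sections of $F$ is invertible at $\tau_0$, and hence
nearby. So for $\eta\in K$ there is a unique $e_\tau\eta\in\eta+K^\perp$ with
$D_\tau e_\tau\eta\in C$. Put $\Psi(\tau)=D_\tau e_\tau$. By uniqueness,
$e_\tau$ is equivariant and $\ker D_\tau=e_\tau(\ker\Psi(\tau))$. Define
$e'_\tau$ in the same way from $D_\tau^*$, so that
$\ker D_\tau^*\subset e'_\tau(C)$. Since the index is constant, (2) follows.
Differentiating gives $D\dot e\eta+\dot D\eta=\dot\Psi\eta\in C$ with
$\dot e\eta\perp K$, and similarly for $e'$. This proves (3).
\end{proof}

\section{Petri's condition}\label{sec:petri}

\begin{defn}
A point of $\sS$ satisfies \defin{Petri's condition} if, for every nonzero
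$B=\sum_a\eta_a\otimes\xi_a\in K\otimes_\RR C$, the section
$z\mapsto\sum_a\eta_a(z)\otimes\xi_a(z)$ of $E\otimes_\RR F$ is nonzero
somewhere in $\hu^{-1}(\uU)$.
\end{defn}

A change of metrics transforms $C$ by a bundle automorphism of $F$. So the
condition depends neither on the metrics nor on the identifications of
\S\ref{sec:local}.

\subsection{Perturbing the operator}

Call a coordinate disk $\Delta\subset\hS$ \defin{good} if $\pi$ embeds a
neighborhood of its closure into the set of injective points of $v$ in
$v^{-1}(\uU)$. Good disks cover a dense subset of $\hu^{-1}(\uU)$, and the
$G$-translates of a good disk are disjoint. For a section $A$ of
$\Hom_\RR(E,F)$ with compact support in $\Delta$, let $\hA$ be the sum of its
$G$-translates. The next lemma is standard; compare \cite[\S5.4]{We23}.

\begin{lemma}\label{lem:pert}
For every such $A$ there is a smooth path in $P$ through $\tau_0$ with
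$\dot D=\hA$.
\end{lemma}

\begin{proof}
Regard $\Delta$ as a subset of $\Sigma$, and $N_v$ as the orthogonal
complement of $T_v$ for the metric $\omega(\cdot,J\cdot)$. A thin tubular
neighborhood of $v(\Delta)$ lies in $\uU$ and meets $v(\Sigma)$ only in its
zero section. For $z\in\Delta$ and $\eta\in(N_v)_z$, let $S(z,\eta)$ be the
antilinear endomorphism of $T_{v(z)}M$ that vanishes on $N_v$ and satisfies
$S(z,\eta)\circ dv\circ j=A\eta$. Its transpose $S^*$ is antilinear and
vanishes on $T_v$. Transport $S+S^*$ unitarily to the point $(z,\eta)$ of the
tubular neighborhood, and cut off in $\eta$. This gives a symmetric antilinear
endomorphism $Y$ of $TM$, supported in $\uU$ and zero along $v$, with
$(\nabla_\eta Y)\circ dv\circ j=A\eta$.

The structures $J_t=J\exp(-tJY)$ lie in $\jJ$, equal $J$ along $v$, and have
$\dot J=Y$. So $(J_t,v,\varphi)$ is a path in $P$ along which the bundles and
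their identifications are constant. By \eqref{eq:Du}, the derivative of
$D^N_v$ along it is $A$. Its pullback to $\hS$ is $\hA$.
\end{proof}

\subsection{The main local result}

Fix a good disk $\Delta$ with coordinate $z=x+iy$. Trivialize $E$ over
$\Delta$, and trivialize $F$ by evaluating forms on $\p_x$. Choose the
invariant metrics to be standard in these trivializations. On $\Delta$ we then
have
$$D=\p_x+i\p_y+a(z),\qquad D^*=-(\p_x-i\p_y)+a(z)^\tp,$$
where $a$ takes values in $\End_\RR(\CC^{n-1})$. We treat elements of
$\CC^{n-1}$ as real column vectors and complex numbers as real matrices, so
that $z^\tp=\bar z$. For $B=\sum_a\eta_a\otimes\xi_a\in K\otimes C$ and
$z,w\in\Delta$, put
$$B(z,w)=\sum_a\eta_a(z)\,\xi_a(w)^\tp\in\End_\RR(\CC^{n-1}).$$

\begin{prop}\label{prop:rank}
Suppose $B\ne0$ and $B(z,z)=0$ for all $z\in\Delta$. Then the linear map
$$L(A)=\sum_a\Bigl[(Q\hA\eta_a)\,\xi_a^\tp+\eta_a\,(Q^*\hA^*\xi_a)^\tp\Bigr]
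\Big|_\Delta$$
from $C^\infty_c(\Delta,\End_\RR(\CC^{n-1}))$ to
$C^\infty(\Delta,\End_\RR(\CC^{n-1}))$ has infinite rank.
\end{prop}

\begin{proof}
\textbf{Step 1: The leading term of $B$.}
We may take the $\eta_a$ linearly independent and $\xi_1\ne0$. Choose
$w\in\Delta$ with $\xi_1(w)\ne0$. Then $B(\cdot,w)\xi_1(w)$ is the restriction
of a nonzero element of $K$, so it vanishes to finite order at $w$. Let $\nu$
be the minimum, over all $w\in\Delta$, of the vanishing order of $B(\cdot,w)$
at $w$. Then $1\le\nu<\infty$. The columns of $B(\cdot,w)$ solve $D\eta=0$, so
their Taylor terms of degree $\nu$ at $w$ are holomorphic. Hence
$$B(z,w)=(z-w)^\nu\,b(w)+O(|z-w|^{\nu+1})$$
locally uniformly, where $b$ is smooth and not identically zero. Center the
coordinate at a point where $b\ne0$, and write $b=b(0)$ from now on. Then
\begin{equation}\label{eq:B}
B(z,0)=z^\nu b+O(|z|^{\nu+1}),\qquad B(0,z)=(-z)^\nu b+O(|z|^{\nu+1}).
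\end{equation}

\textbf{Step 2: The pole.}
Let $\delta$ be the delta function at $0$. Since
$(\p_x+i\p_y)\frac1{2\pi z}=\delta$, we claim that for $f\in\CC^{n-1}$,
\begin{equation}\label{eq:pole}
Q(\delta f)=\Bigl(\frac1{2\pi z}+\rho\Bigr)f,\qquad
Q^*(\delta f)=-\Bigl(\frac1{2\pi\bar z}+\sigma\Bigr)f
\qquad\text{on }\Delta,
\end{equation}
with matrix-valued functions $\rho,\sigma\in L^2_{\mathrm{loc}}$. Indeed,
$D(\rho f)$ is the sum of $-a\frac1{2\pi z}f$ and a smooth section. So it lies
in $L^{3/2}_{\mathrm{loc}}\subset W^{-1,2}_{\mathrm{loc}}$, and elliptic
regularity gives $\rho\in L^2_{\mathrm{loc}}$. The same argument applies to
$\sigma$.

\textbf{Step 3: Finite rank would hide the pole.}
Suppose $L$ has finite rank. Let $\kappa$ denote complex conjugation on
$\CC^{n-1}$, so that $\kappa^\tp=\kappa$. Approximate $\delta\kappa$ by smooth
maps $A$ supported near $0$. The functions $L(A)$ converge as distributions to
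the expression $L(\delta\kappa)$ given by the same formula. A
finite-dimensional space of distributions is closed, so $L(\delta\kappa)$
belongs to the image of $L$ and is smooth.

The translates of $\delta\kappa$ by elements $\gamma\ne1$ of $G$ are supported
outside $\Delta$. By elliptic regularity they contribute smooth terms to
$L(\delta\kappa)$. The remaining contribution is therefore smooth too. By
\eqref{eq:pole}, it is
$$R(z)=\Bigl(\frac1{2\pi z}+\rho\Bigr)\kappa\,B(0,z)
-B(z,0)\,\kappa\Bigl(\frac1{2\pi z}+\sigma^\tp\Bigr).$$

\textbf{Step 4: $R$ is not smooth.}
By \eqref{eq:B}, $2\pi R=h+O\bigl(|z|^\nu(1+|\rho|+|\sigma|)\bigr)$, where
$$h(z)=(-1)^\nu\,\frac{\bar z^{\,\nu}}{z}\,\kappa b-z^\nu\,b\,\bar z^{-1}\kappa$$
is homogeneous of degree $\nu-1$. The $L^2$-norm of
$\epsilon\rho(\epsilon z)$ on the unit disk equals that of $\rho$ on the disk
of radius $\epsilon$, and likewise for $\sigma$. Hence
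$2\pi\epsilon^{1-\nu}R(\epsilon z)\to h$ in $L^2$ on the unit disk as
$\epsilon\to0$. Since $R$ is smooth, Taylor's theorem shows that these
functions are within $O(\epsilon)$ of polynomials in $z,\bar z$ of degree at
most $\nu-1$. So $h$ is such a polynomial, and $h(e^{i\theta})$ contains only
Fourier modes $e^{ij\theta}$ with $|j|\le\nu-1$.

Now write $b=b_++b_-$, with $b_+$ complex linear and $b_-$ antilinear. Then
$$h(e^{i\theta})=(-1)^\nu e^{-i(\nu+1)\theta}\,\kappa b
-e^{i(\nu+1)\theta}\,b_+\kappa-e^{i(\nu-1)\theta}\,b_-\kappa.$$
Since $\nu\ge1$, the coefficient of $e^{-i(\nu+1)\theta}$ is
$\pm\kappa b\ne0$. This is a contradiction.
\end{proof}

\subsection{Petri's condition for generic $J$}

\begin{prop}\label{prop:petri}
For generic $J$, every point of $\sS(J)$ satisfies Petri's condition.
\end{prop}

\begin{proof}
Each $\sS^k$ is second countable. So it suffices to find, for each
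$\tau_0\in\sS^k$, a neighborhood in $\sS^k$ in which the points that violate
Petri's condition lie over a meager subset of $\jJ$.

Choose a good disk $\Delta$ for $\tau_0$, with metrics as above. Shrink $P$ so
that $\hu_\tau(\Delta)\subset\uU$ for all $\tau\in P$. For $\tau\in P$ and
$B=\sum_a\eta_a\otimes\xi_a\in K\otimes C$, define
$$\Phi(\tau,B)=\sum_a(e_\tau\eta_a)\,(e'_\tau\xi_a)^\tp\big|_\Delta.$$
If $\tau\in P\cap\sS^k$ violates Petri's condition, then by
Lemma~\ref{lem:LS} we have $\Phi(\tau,B)=0$ for some $B$ in the unit sphere of
$K\otimes C$. This sphere is compact. It is therefore enough to find, for each
unit vector $B_0$, a neighborhood of $(\tau_0,B_0)$ in which the zeros of
$\Phi$ lie over a meager subset of $\jJ$.

If $\Phi(\tau_0,B_0)\ne0$, there are no zeros nearby. Otherwise,
Proposition~\ref{prop:rank} applies to $B_0$. By Lemmas~\ref{lem:LS}
and~\ref{lem:pert}, each $-L(A)$ is a directional derivative of $\Phi$ at
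$(\tau_0,B_0)$. Fix $N>s+\dim(K\otimes C)$. Since $L$ has infinite rank, we can
evaluate suitable entries of $\Phi$ at suitable points of $\Delta$ to obtain a
smooth map $f\colon P\times(K\otimes C)\to\RR^N$ whose derivative at
$(\tau_0,B_0)$ is surjective. The domain of $f$ is a chart of index
$s+\dim(K\otimes C)<N$. By Lemma~\ref{lem:sard}, there is a neighborhood of
$(\tau_0,B_0)$ in which $f$, and hence $\Phi$, has no zeros over a generic $J$.
\end{proof}

\section{Proof of the stratification theorem}\label{sec:proof}

Suppose $\tau_0\in\sS^k$ satisfies Petri's condition. We claim that the map
$\Psi\colon P\to\Hom_G(K,C)$ has surjective derivative at $\tau_0$. Any nonzero
linear functional on $\Hom_G(K,C)$ has the form
$T\mapsto\sum_a\langle T\eta_a,\xi_a\rangle_{L^2}$ for a nonzero $G$-invariant
tensor $B=\sum_a\eta_a\otimes\xi_a$. By Petri's condition,
$\sum_a\eta_a(z)\otimes\xi_a(z)\ne0$ at some point $z$ of some good disk
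$\Delta$. Along the path of Lemma~\ref{lem:pert}, the functional takes on
$\dot\Psi$ the value
$$\int_{\hS}\sum_a\langle\hA\eta_a,\xi_a\rangle
=|G|\int_\Delta\sum_a\langle A\eta_a,\xi_a\rangle.$$
This is nonzero for a suitable $A$ supported near $z$, which proves the claim.

By Lemma~\ref{lem:sard}, $\tau_0$ thus has a neighborhood $P'$ such that, for
generic $J$, zero is a regular value of $\Psi$ on $P'\cap\sS(J)$. Countably
many such neighborhoods cover the points of $\sS^k$ that satisfy Petri's
condition. Choose $J$ generic for all these neighborhoods, for all $k$ and for
all types. Require also that Proposition~\ref{prop:petri} holds, and that each
$\sS(J)$ is a manifold of dimension $s$, as Lemmas~\ref{lem:sard}
and~\ref{lem:chart} allow. These are countably many generic conditions.

Now any $u\in\sS^k\cap\sS(J)$ lies in one of the neighborhoods $P'$. There
$\sS^k=\Psi^{-1}(0)$ by Lemma~\ref{lem:LS}, so near $u$ the set
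$\sS^k\cap\sS(J)$ is a submanifold of codimension $\dim\Hom_G(K,C)$. The maps
$e_\tau$ and $e'_\tau$ identify $K$ and $C$ with the corresponding
representations at each point of $\Psi^{-1}(0)$. So this codimension is
$\codim(u)$.

Define the walls to be the connected components of the sets
$\sS^k\cap\sS(J)$. They are disjoint, cover $\sS(J)$, and are countable in
number. Along a wall, the operators $D^N_u$ form a smooth elliptic family on
$\Sigma'=\hS/H$. By Lemma~\ref{lem:descent}, their kernels have the locally
constant dimension $\dim K^H$. Their kernels and cokernels therefore form
smooth vector bundles. This proves Theorem~\ref{thm:D}.\qed

\appendix

\section{Charts and Sard's theorem}\label{app}

The Cayley transform $J\mapsto(J+\Jfix)^{-1}(J-\Jfix)$ identifies $\jJ$ with an
open subset of a separable Fr\'echet space. A map on such a space is
\defin{smooth} if all iterated directional derivatives exist and are jointly
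continuous. We use the implicit function theorem with parameters
\cite[Theorem~2.3]{Gl}: if $f(p,x)$ is smooth, with $p$ in a Fr\'echet space
and with $x$ and $f$ in Banach spaces, and if $\p_xf$ is invertible at a zero
of $f$, then near that zero $f^{-1}(0)$ is the graph of a smooth map
$p\mapsto x(p)$.

A \defin{chart of index $s$} is the zero set $P$ of a smooth map
$\mu\colon\oO\to\RR^b$ with everywhere surjective derivative, where
$\oO\subset\jJ\times\RR^a$ is open and $a-b=s$. By the implicit function
theorem, $P$ is locally a graph over a closed subspace of finite codimension.
So $P$ is a Fr\'echet manifold, and smooth functions on $P$ extend locally to
$\oO$. Write $P(J)$ for its fiber over $J$. The next lemma is Smale's argument
\cite{Sm} in this setting.

\begin{lemma}\label{lem:sard}
Let $P$ be a chart of index $s$, and let $f\colon P\to\RR^N$, $N\ge0$, be smooth
with surjective derivative at $\tau_0$. Then $\tau_0$ has a neighborhood $P'$
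such that, for generic $J$, the fiber $P'(J)$ is a manifold of dimension $s$
on which $0$ is a regular value of $f$. In particular, if $N>s$, then $f$ has
no zeros on $P'(J)$.
\end{lemma}

\begin{proof}
Extend $f$ to a neighborhood of $\tau_0=(J_0,x_0)$ in $\oO$, and let $g$ be
either $\mu$ or $(\mu,f)$. Then $dg$ is surjective at $\tau_0$. Choose a
finite-dimensional subspace $V\subset T_{J_0}\jJ$, an open neighborhood
$\mathcal N$ of $J_0$ and a compact ball $X$ about $x_0$ such that $dg$
restricted to $V\oplus\RR^a$ is surjective near $\mathcal N\times X$. Let $Z$
be the set of $J\in\mathcal N$ for which $g(J,\cdot)$ has a zero in $X$ where
$\p_xg$ is not surjective. Since $X$ is compact, $Z$ is closed in
$\mathcal N$. By the finite-dimensional parametric transversality theorem, $Z$
meets each affine subspace $J+V$ in a null set. So $Z$ is nowhere dense.
Removing these sets for both choices of $g$ proves the lemma.
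\end{proof}

\begin{lemma}\label{lem:chart}
Each point $(J_0,v_0,\varphi)$ of the universal stratum $\sS$ has a
neighborhood that is a chart of index $s$, with $s$ as in \eqref{eq:s}. Its
points are represented by triples $(J_\tau,v_\tau,\varphi)$, where
$v_\tau\colon(\Sigma,j_\tau)\to(M,J_\tau)$ and $N_{v_\tau}$ vary smoothly, and
$j_\tau=j_0$ near the critical values of $\varphi$.

The universal space of simple curves meeting $\uU$, with $m\ge0$ marked points
at which $dv$ vanishes to order at least $\ell_1,\dots,\ell_m$, likewise has
charts, of index $\ind(v)-2\sum_i(n\ell_i-1)$.
\end{lemma}

\begin{proof}
\textbf{Step 1: Simple curves.}
We begin with the second statement. Besides the marked points
$\zeta_1,\dots,\zeta_m$, mark three injective points of $v_0$. Through their
images choose local submanifolds of codimension two transverse to $v_0$. Let
$\tT$ be a Teichm\"uller slice through $j_0$ for $\Sigma$ with these $m+3$
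points. We can choose it to consist of structures equal to $j_0$ near any given
finite set, in particular near the marked points and the critical values of
$\varphi$. Every nearby curve has a unique representative $(j,v)$ near
$(j_0,v_0)$ with $j\in\tT$ that sends the three extra points into the chosen
submanifolds.

Choose holomorphic coordinates $x+iy$ at the marked points, and charts of $M$
in which $J_0=i$ at their images. Since $\p_yv=J\p_xv$, the derivative $dv$
vanishes to order at least $\ell_i$ at $\zeta_i$ if and only if
$\p_x^qv(\zeta_i)=0$ for $1\le q\le\ell_i$. These equations, the three point
constraints and the Cauchy-Riemann equation define our space as the zero set of
a smooth map on an open subset of $\jJ\times\tT\times W^{k,2}(\Sigma,M)$, for
large $k$. For fixed $J$ this map is Fredholm of index
$\ind(v)+2m-2n\sum_i\ell_i$.

Its full linearization has closed image of finite codimension. We show that it
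is surjective by the method of Oh and Zhu \cite{OZ}. A functional annihilating
the image consists of a distribution $\lambda$ and vectors $c_{\zeta,q}$,
indexed by the marked points and the orders of their constraints, with
$$D_{v_0}^*\lambda=\sum_{\zeta,q}c_{\zeta,q}\,\p_x^q\delta_\zeta,\qquad
\langle\lambda,Y\circ dv_0\circ j_0\rangle=0\quad\text{for all }Y\in T_{J_0}\jJ.$$
By the first equation, $\lambda$ is smooth away from the marked points. At an
injective point in $v_0^{-1}(\uU)$, the value of $Y\circ dv_0\circ j_0$ can be
chosen freely \cite[Lemma~3.2.2]{MS}. Using cutoff functions, the second
equation shows that $\lambda$ vanishes near such a point, provided it is
unmarked. By unique continuation, $\lambda$ is supported at the marked points.

Suppose $\lambda\ne0$ near $\zeta$. Its part of highest order there is
$p(\p_x,\p_y)\delta_\zeta$, for a nonzero homogeneous $\CC^n$-valued polynomial
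$p$ of some degree $q\ge0$. Comparing terms of order $q+1$ in the first
equation gives $(X_1-iX_2)\,p(X_1,X_2)=cX_1^{q+1}$ for some $c\in\CC^n$.
Setting $X_1=iX_2$ gives $c=0$, and then $p=0$, a contradiction. So
$\lambda=0$, and all $c_{\zeta,q}$ vanish.

Now split off the kernel of the linearization at fixed $J_0$, and a complement
of its image spanned by smooth elements. The implicit function theorem solves
the infinite-dimensional part of the equations and leaves a finite-dimensional
equation $\mu(J,x)=0$. By what we have just shown, $d\mu$ is surjective near
the base point. This is the required chart. By elliptic regularity, the
solutions are smooth and depend smoothly on the parameters in every Sobolev
norm.

\textbf{Step 2: Normal bundles.}
Suppose $dv_0$ vanishes to order exactly $\ell_i$ at $\zeta_i$, and nowhere
else. Near $\zeta_i$, take a complex trivialization of $v_\tau^*TM$ depending
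smoothly on $\tau$. By fact (3) of \S\ref{sec:defs}, we have
$\p_xv_\tau=z^{\ell_i}g_\tau$ with $g_\tau$ smooth. Multiplication by
$z^{\ell_i}$ is injective on $C^\infty$. Its image is closed, as it consists
of the functions whose Taylor series at $0$ is divisible by $z^{\ell_i}$. By
the open mapping theorem, $g_\tau$ depends smoothly on $\tau$. It is nonzero
near $\zeta_i$ for $\tau$ near the base point. So the nearby curves have
exactly the same critical orders, and the bundles $T_{v_\tau}$, which are
spanned near $\zeta_i$ by $g_\tau$, form a smooth family. The same then holds
for $N_{v_\tau}$.

\textbf{Step 3: Covers.}
By the Riemann existence theorem, the covers near $\varphi$ with the same
branching orders are parametrized by the positions of their $r$ critical
values. Choose diffeomorphisms $\psi_\theta$ of $\Sigma$, for $\theta$ near
$0\in\CC^r$, with $\psi_0=\mathrm{id}$, that translate a coordinate
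neighborhood of the $i$th critical value by $\theta_i$. These covers are then
the maps $\psi_\theta\circ\varphi$. So the product of the chart from Step~1
with a ball in $\CC^r$ is a chart for $\sS$, of index $s$. Finally, replace
$(j,v)$ by $(\psi_\theta^*j,\,v\circ\psi_\theta)$. The cover is then always
$\varphi$, and the complex structure equals $j_0$ near its critical values. In
particular it lifts to smooth families of complex structures on $\Sigma'$
and~$\hS$.
\end{proof}

\end{document}
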